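\documentclass[10pt,aps,prd,notitlepage]{revtex4-1}
\usepackage{slashed}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\vt}{\vartheta}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\no}{\notag\\}
\begin{document}
\title{Gluon transverse momentum dependent fragmentation functions and their evolution from $J/\psi\,\pi\pi$ production at $e^+e^-$ colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two hadrons that are back-to-back in the rest frame of the system recoiling against a $J/\psi$ are proposed as a probe of gluon transverse momentum dependent (TMD) fragmentation. At leading power and leading order in the heavy quark velocity, the cross section factorizes with no color octet matrix element and no process dependent soft function. The tree level hard coefficients are obtained in closed form, with their full dependence on the beam direction and the $J/\psi$ polarization. Three azimuthal moments determine the unpolarized and linearly polarized fragmentation functions separately, including the sign of the latter. Their dependence on the recoil mass gives the gluon Collins-Soper kernel at a single beam energy. The results extend to $\Upsilon\to\gamma\pi\pi X$. For the one-hadron process $e^+e^-\to J/\psi\,\pi X$ proposed earlier, soft dipole radiation is shown to give a leading power $\cos2\phi$ asymmetry even for an unpolarized gluon, which no scalar soft factor can describe.
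\end{abstract}

\maketitle

\section{Introduction}
Transverse momentum dependent fragmentation functions (TMDFFs) describe the hadrons in a jet in terms of the momentum and polarization of the parent parton \cite{CS,Collins}. A gluon has two such functions for an unpolarized hadron, one unpolarized and one linearly polarized \cite{MR}. Zhang proposed to measure them in back-to-back $J/\psi\,\pi$ production at $e^+e^-$ colliders \cite{Zhang}. Assuming TMD factorization, he found three angular distributions at tree level, with a $\cos2\phi$ term due only to the linearly polarized gluon. In that process the heavy quark pair is a color octet. The TMDFFs are therefore multiplied by poorly known matrix elements of nonrelativistic QCD (NRQCD) \cite{BBL} and by an undetermined soft factor. The rate is also small, since the color singlet channel $J/\psi\,gg$ accounts for the measured $J/\psi$ yield without open charm \cite{Belle,NLO}.

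It is now known that quarkonium processes at small transverse momentum in general require new nonperturbative shape functions \cite{MWZ,Ech,FMM,ERT}. Gluon TMDFFs also enter hadron distributions inside jets \cite{KLRX}, where they are mixed with quark functions, and Higgs decay \cite{LYZZ}. Gluon linear polarization has recently been addressed with energy correlators \cite{Song} and with dihadron fragmentation in $\chi_{b0}$ decay \cite{He}. Neither gives the TMDFFs, and the $\chi_{b0}$ rate has an octet induced quark term at leading order. The nonperturbative gluon Collins-Soper kernel has only just been constrained on the lattice \cite{Lattice}.

In this paper we remove the unknown factors of Ref.~\cite{Zhang} by observing a second hadron. The $J/\psi$ is then produced as a color singlet, and its recoil is a source of two gluons whose invariant mass is measured event by event. We derive the factorized cross section and its hard coefficients, and invert it for both TMDFFs and the Collins-Soper kernel. We also return to the question left open in Ref.~\cite{Zhang}, whether its formula survives at the next order in $\al_s$, and find that it does not.

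The idea that quarkonia provide linearly polarized gluons is old \cite{BDS}, and $\Upsilon\to\gamma gg$ has been used as a source of gluon jets \cite{CLEO}. The unpolarized rate and angular distributions for $e^+e^-\to J/\psi\,gg$ are known \cite{Keung,DKM}. The closest work to ours treats the crossed reactions $gg\to J/\psi\,\gamma^{(*)}$ as probes of gluon distributions in the proton \cite{dD,LPS}. The azimuthal decomposition used below is the time-like analogue of theirs, and our coefficients reduce to crossed versions of theirs after summing over the photon and $J/\psi$ polarizations.

Sec.~II fixes the kinematics. Sec.~III derives the factorized form and the structure functions. Sec.~IV gives the hard coefficients, the extraction formulas and the comparison with the one-hadron process. Sec.~V is a summary.

\section{Kinematics}
We consider
\begin{align}
e^+(l')+e^-(l)\to J/\psi(P)+h_1(P_1)+h_2(P_2)+X,
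\end{align}
with unpolarized beams and light unpolarized hadrons $h_{1,2}$. Let $q=l+l'$, $Q^2=q^2$, and $M=2m$, where $m$ is the heavy quark mass. The recoil momentum is $K=q-P$ and the recoil mass is $w=\sqrt{K^2}$. We work in the rest frame of $K$, with the $Z$-axis along $\vec P$:
\begin{align}
&K=(w,0,0,0),\qquad P=(E,0,0,\ka),\qquad q=(E',0,0,\ka),\no
&E'=E+w=\frac{Q^2+w^2-M^2}{2w},\qquad \ka^2=E^2-M^2=E'^2-Q^2 .
\end{align}
Two invariants appear often:
\begin{align}
U=K\cdot q=wE',\qquad G=P\cdot q=Q^2-U=M^2+wE,\qquad G^2=M^2Q^2+w^2\ka^2 .\label{UG}
\end{align}

The energy fractions are $z_i=2P_i\cdot K/w^2$. The vector $q_T$ is the part of $K$ orthogonal to $P_1$ and $P_2$. We study the region where $q_T$, $\Lambda_{QCD}$ and the hadron masses are small compared with $w$ and $M$, at fixed $z_i$. The hadrons are then nearly back-to-back. In the $(X,Y,Z)$ basis, let $h_1$ move along $\hat z$, and define
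\begin{align}
\hat z=(\sin\vt,0,\cos\vt),\qquad \hat x=(\cos\vt,0,-\sin\vt),\qquad \hat y=(0,1,0),\qquad \vec\ep=\frac{\hat x+i\hat y}{\sqrt2}.
\end{align}
The azimuth of $\vec q_T$ about $\hat z$, measured from $\hat x$, is $\phi$. The transverse momentum of the $J/\psi$ relative to $\hat z$ is $P_T=\ka\sin\vt$. Defining the axis by $h_2$ instead changes the cross section only by power corrections.

For the photon polarization $n$ and the $J/\psi$ polarization $\eta$ we use real bases. They consist of the unit vectors along $X$ and $Y$ and
\begin{align}
n_L=(\ka,0,0,E')/Q,\qquad \eta_L=(\ka,0,0,E)/M .
\end{align}
The photon rest frame is reached by a boost along $Z$. If $\hat l$ is the beam direction in that frame, with solid angle $\Omega$, the leptonic tensor is proportional to the matrix
\begin{align}
\mathsf L=\tfrac32\,(1-\hat l\,\hat l^{\,T}),\qquad \int\frac{d\Omega}{4\pi}\,\mathsf L=1 .
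\end{align}
The $J/\psi$ spin is weighted by a matrix $\mathsf N$. For the spin sum, $\mathsf N=1$. For decay to a lepton pair along $\hat m$ in the $J/\psi$ rest frame, $\mathsf N=\frac32(1-\hat m\hat m^T)$, multiplied by the branching ratio and $d\Omega_m/4\pi$. For two amplitudes, regarded as $3\times3$ matrices, we write
\begin{align}
\langle A,B\rangle=\sum \mathsf L_{nn'}\,\mathsf N_{\eta\eta'}\,A_{n\eta}B_{n'\eta'} .
\end{align}

\section{Formalism and structure functions}
We take two established results as input. The first is NRQCD power counting in the relative velocity $v$ \cite{BBL}. At leading order the $J/\psi$ is formed from a color singlet $^3S_1$ pair, with amplitude given by the radial wave function $R(0)$. The second is two-jet TMD factorization \cite{CS,Collins}, whose gluon form is given in Refs.~\cite{ESV,LYZZ}. It applies when a local color singlet source of momentum $K$ creates two back-to-back partons. At leading power in $q_T/w$, the two-hadron distribution is then the Fourier transform of the squared hard amplitude contracted with two TMD correlators. Each correlator contains the square root of the vacuum soft factor, and the rapidity scales obey $\zeta_1\zeta_2=w^4$. We have to show that the present process supplies such a source.

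The outgoing parton momenta are $k_{1,2}=\frac w2(1,\pm\hat z)$. The heavy quark propagators in the hard process are off shell by $U$ or by
\begin{align}
d_{1,2}=P\cdot k_{1,2}=\frac w2(E\mp\ka\cos\vt),\qquad 4d_1d_2=w^2(M^2+P_T^2).\label{d12}
\end{align}
These are hard scales for every $\vt$, so there is no collinear region along the $J/\psi$. The initial state is colorless. The leading regions thus consist of a hard part, two jets, the heavy pair and soft gluons. Each jet attaches to the hard part through one physical parton, since further ones cost powers of $q_T/w$. Longitudinal collinear gluons sum to Wilson lines by the usual Ward identities. As the pair is a singlet, the gluon operator is
\begin{align}
(\psi^\dagger\sigma^k\chi)\;\mathcal B^{a\,i}_{1\perp}\,\mathcal B^{a\,j}_{2\perp},\label{op}
\end{align}
where $\psi$ and $\chi$ are the heavy quark fields and $\mathcal B_{1,2}$ are gauge invariant collinear gluon fields.

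Soft gluons couple to each field through an outgoing Wilson line \cite{BPS}. At leading order in $v$ the quark and antiquark have the same velocity, and hence the same line $Y$. The bilinear becomes $\psi^\dagger Y^\dagger Y\sigma^k\chi=\psi^\dagger\sigma^k\chi$, so the pair decouples, as it does in $\eta_Q$ production \cite{MWZeta}. The remaining couplings of soft gluons to the pair are multipole interactions suppressed by $v$, and Coulomb exchange is contained in $R(0)$. The matrix element of the bilinear is therefore a constant times $\eta^k$. What is left of eq.~(\ref{op}) is a local singlet source with two adjoint lines, as in $H\to gg$. The two-jet result then gives
\begin{align}
d\sigma\propto\int\frac{d^2b}{(2\pi)^2}\,e^{i\vec b\cdot\vec q_T}\,
\langle A^{ij},A^{kl\,*}\rangle\,\Delta_1^{ik}(z_1,\vec b)\,\Delta_2^{jl}(z_2,\vec b).\label{fact}
\end{align}
Here $A^{ij}$ is the infrared subtracted hard amplitude, with $i,j$ the transverse polarizations of the two gluons. We set $\zeta_1=\zeta_2=w^2$.

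The only other leading power operator has a light $q\bar q$ pair in place of the gluons. It does not interfere with eq.~(\ref{op}), because a jet correlator cannot connect a quark to a gluon. A singlet heavy pair and the photon cannot couple to a single gluon, so this operator first arises from the loop $gg\to q\bar q$. Its contribution to the rate is of relative order $\al_s^2$.

The correlators are the standard gluon ones \cite{MR,ESV,LYZZ}. We normalize them as number densities in the hadron momentum $\vec P_\perp$ transverse to the gluon,
\begin{align}
\Delta^{ij}(z,\vec P_\perp)=\tfrac12\de^{ij}D(z,P_\perp)+\big(\hat P_\perp^i\hat P_\perp^j-\tfrac12\de^{ij}\big)H(z,P_\perp).
\end{align}
In the notation of Ref.~\cite{Zhang}, $H/D=\vec k_\perp^2\hat H/(2M_h^2\hat G)$ with $k_\perp=P_\perp/z$. In $b$-space,
\begin{align}
&D(z,b)=\int d^2P_\perp J_0(bP_\perp/z)D(z,P_\perp),\qquad H(z,b)=\int d^2P_\perp J_2(bP_\perp/z)H(z,P_\perp),\no
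&\Delta^{ij}(z,\vec b)=\tfrac12D\,(\ep^i\ep^{j*}+\ep^{i*}\ep^j)-\tfrac12H\,(e^{-2i\phi_b}\ep^i\ep^j+e^{2i\phi_b}\ep^{i*}\ep^{j*}).\label{Delta}
\end{align}
Both functions obey the same evolution equations,
\begin{align}
\frac{\partial\ln\Delta}{\partial\ln\sqrt\zeta}=\mathcal K(b,\mu),\qquad
\frac{d\ln\Delta}{d\ln\mu}=\gamma_D=\frac{\al_s}{\pi}\Big(\frac{\beta_0}{2}-C_A\ln\frac{\zeta}{\mu^2}\Big)+O(\al_s^2),\label{evol}
\end{align}
where $\mathcal K$ is the gluon Collins-Soper kernel and $\beta_0=11-2n_f/3$.

The decoupling can be checked at one loop with the known infrared structure of massive amplitudes \cite{BN}. The dipole terms joining a gluon to the quark and to the antiquark have equal logarithms and opposite color charges, so they cancel. Apart from the Coulomb term, the heavy dipole gives $C_F\al_s/\pi$, which cancels against $-C_F\al_s/2\pi$ from each heavy leg. The remaining anomalous dimension of the squared amplitude is $(\al_s/\pi)[2C_A\ln(w^2/\mu^2)-\beta_0]=-2\gamma_D$, as eq.~(\ref{fact}) requires.

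Let $a_+$, $a_-$, $c_+$, $c_-$ be the amplitudes with gluon polarization vectors $(\ep,\ep^*)$, $(\ep^*,\ep)$, $(\ep,\ep)$, $(\ep^*,\ep^*)$, with a common factor removed. The gluon helicities are equal in $a_\pm$ and opposite in $c_\pm$. We insert eq.~(\ref{Delta}) into eq.~(\ref{fact}) and integrate over $\phi_b$, which turns $e^{-in\phi_b}$ into $i^nJ_n(bq_T)e^{-in\phi}$. This gives
\begin{align}
\frac{4\pi\,d\sigma}{d\Omega\,dw^2d\cos\vt\,dz_1dz_2\,d^2q_T}=\sigma_0\Big\{&F_0\,\mathcal C_0[D_1D_2]+F_0'\,\mathcal C_0[H_1H_2]+\re(e^{-4i\phi}F_4)\,\mathcal C_4[H_1H_2]\no
&+2\re(e^{-2i\phi}F_2)\,\mathcal C_2[H_1D_2]+2\re(e^{-2i\phi}F_2')\,\mathcal C_2[D_1H_2]\Big\},\label{master}
\end{align}
where $D_i=D_{h_i}(z_i,b)$, $H_i=H_{h_i}(z_i,b)$, $\mathcal C_n[f]=\int_0^\infty\frac{b\,db}{2\pi}J_n(bq_T)f(b)$, and
\begin{align}
&F_0=\tfrac12\sum_\pm\big(\langle a_\pm,a_\pm^*\rangle+\langle c_\pm,c_\pm^*\rangle\big),\qquad F_0'=\re\langle a_+,a_-^*\rangle,\qquad F_4=\langle c_+,c_-^*\rangle,\no
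&F_2=\tfrac12\big(\langle c_+,a_-^*\rangle+\langle a_+,c_-^*\rangle\big),\qquad F_2'=\tfrac12\big(\langle c_+,a_+^*\rangle+\langle a_-,c_-^*\rangle\big).\label{Fdef}
\end{align}
This form holds for the gluon channel to all orders in $\al_s$. A quark correlator changes the parton helicity by at most one unit, so two of them give at most the harmonic $2\phi$. The $4\phi$ harmonic is thus purely gluonic to all orders.

\section{Result}
At tree level there are six diagrams, one for each ordering of the photon and the two gluons along the heavy quark line. They are equal in pairs by charge conjugation. We choose gluon polarizations with $P\cdot e_i=0$ and define $f_i^{\mu\nu}=e_i^\mu k_i^\nu-k_i^\mu e_i^\nu$ and $\hat f_i=\slashed e_i\slashed k_i$. With $p=P/2$, the Dirac equation gives
\begin{align}
\bar u\,\slashed e_1(\slashed p+\slashed k_1+m)=\bar u\hat f_1,\qquad(-\slashed p-\slashed k_2+m)\slashed e_2v=\hat f_2v,\notag
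\end{align}
and anticommuting $\slashed e_2$ gives
\begin{align}
(\slashed p+\slashed k_1+m)\,\slashed e_2\,(\slashed p+\slashed K+m)=(\slashed p+\slashed k_1+m)(2k_1\cdot e_2+\hat f_2)-d_1\slashed e_2 .\notag
\end{align}
Three independent diagrams therefore sum to $\bar u\Gamma v$, with
\begin{align}
\Gamma=\frac1U\bigg[\frac{\hat f_1\hat f_2+2k_1\cdot e_2\,\hat f_1}{d_1}+\frac{\hat f_2\hat f_1+2k_2\cdot e_1\,\hat f_2}{d_2}-2e_1\cdot e_2\bigg]\slashed n+\frac{\hat f_1\slashed n\hat f_2}{d_1d_2}.
\end{align}
The spin projector is $\slashed\eta(\slashed p+m)R(0)/\sqrt{4\pi M}$ and the color factor is $\de^{ab}/(2\sqrt{N_c})$ \cite{Petrelli}. Since $\Gamma$ has an odd number of Dirac matrices, the matrix element of the current is, up to a phase,
\begin{align}
e_Qg_s^2\,\de^{ab}R(0)\sqrt{\frac{M}{\pi N_c}}\;T,\qquad T=\tfrac14\mathrm{Tr}(\slashed\eta\,\Gamma),\label{current}
\end{align}
where $e_Q$ is the fractional quark charge.

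For circular polarization each $\hat f_i$ is chiral. Hence $\hat f_1\slashed n\hat f_2=0$ for equal helicities and $\hat f_1\hat f_2=0$ for opposite helicities. Applying $[\hat f,\slashed n]=2\gamma_\mu f^{\mu\nu}n_\nu$ twice, we find
\begin{align}
T=\frac2U\bigg[\frac{k_1\cdot e_2}{d_1}\,\eta f_1n+\frac{k_2\cdot e_1}{d_2}\,\eta f_2n-e_1\cdot e_2\;\eta\cdot n\bigg]+
\begin{cases}
\dfrac2U\Big[\dfrac{\eta f_1f_2n}{d_1}+\dfrac{\eta f_2f_1n}{d_2}\Big]&\text{equal},\\[3mm]
-\dfrac{2\,\eta f_1f_2n}{d_1d_2}&\text{opposite},
\end{cases}\label{T}
\end{align}
with adjacent Lorentz indices contracted. Now write $e_i=\ep_i-k_i\xi_i/d_i$, where $\ep_i$ is $\ep$ or $\ep^*$ and $\xi_i=P\cdot\ep_i$. Then
\begin{align}
k_1\cdot e_2=-\frac{w^2\xi_2}{2d_2},\qquad e_1\cdot e_2=\ep_1\cdot\ep_2+\frac{w^2\xi_1\xi_2}{2d_1d_2},\qquad
(f_1f_2)^{\mu\nu}=-\frac{w^2}{2}\ep_1^\mu\ep_2^\nu-\ep_1\cdot\ep_2\,k_1^\mu k_2^\nu .
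\end{align}
We remove the common factor $2/[U(M^2+P_T^2)]$ from $T$. For opposite helicities, with $\xi=P\cdot\ep$, the result is
\begin{align}
c\equiv c_+=2\big[U(\eta\cdot\ep)(n\cdot\ep)-\xi(\eta\cdot\ep)(K\cdot n)+\xi(\eta\cdot K)(n\cdot\ep)-\xi^2\,\eta\cdot n\big].\label{c}
\end{align}
For equal helicities we use the components $V_\pm=V^0\pm V^z$ and $\tilde V=V^x+iV^y$ of a vector $V$:
\begin{align}
a\equiv a_+&=\frac w2\Big[P_+(\eta_-n_+-\tilde\eta\tilde n^*)+P_-(\eta_+n_--\tilde\eta^*\tilde n)-\tilde P^*(\tilde\eta n_--\eta_-\tilde n)-\tilde P(\tilde\eta^*n_+-\eta_+\tilde n^*)\Big]+M^2\eta\cdot n\no
&=w\Big[\eta^0\,\vec n\cdot\vec P-E\,\vec n\cdot\vec\eta+i\vec P\cdot(\vec\eta\times\vec n)\Big]+M^2\,\eta\cdot n .\label{a}
\end{align}
The second line uses $\eta\cdot P=0$. Both amplitudes vanish for $n\to q$, as gauge invariance requires. Eq.~(\ref{T}) has real coefficients, so $a_-=a^*$ and $c_-=c^*$. All components are listed in Table~\ref{tab}.

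\begin{table}
\begin{tabular}{|c|ccc|ccc|}
\hline
&\multicolumn{3}{c|}{$a$}&\multicolumn{3}{c|}{$c$}\\
&$\eta_X$&$\eta_Y$&$\eta_L$&$\eta_X$&$\eta_Y$&$\eta_L$\\
\hline
$n_X$&$-G$&$-iw\ka$&$0$&\ $U\cos^2\vt+P_T^2$\ &\ $iU\cos\vt$\ &\ $-V_1\sin\vt\cos\vt$\ \\
$n_Y$&$iw\ka$&$-G$&$0$&$iU\cos\vt$&$P_T^2-U$&$-iV_1\sin\vt$\\
$n_L$&$0$&$0$&$-QM$&$-wQ\sin\vt\cos\vt$&$-iwQ\sin\vt$&$V_2\sin^2\vt$\\
\hline
\end{tabular}
\caption{The tree level amplitudes, with $V_1=w(EE'+\ka^2)/M$ and $V_2=Q(wE+\ka^2)/M$.}\label{tab}
\end{table}

The normalization follows from eq.~(\ref{current}), the flux factor $1/2Q^2$, the spin averaged leptonic tensor $Q^2\mathsf L/3$, and the phase space $w\ka\,dw^2d\cos\vt/(128\pi^3Q^2)$. The factor $1/2$ for identical gluons is canceled because either gluon can produce $h_1$. We obtain
\begin{align}
&\sigma_0=\frac{16C_F}{3}\,\frac{\al_{em}^2\al_s^2e_Q^2|R(0)|^2\,Mw\ka}{Q^6\,U^2(M^2+P_T^2)^2},\no
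&F_0=\langle a,a^*\rangle+\langle c,c^*\rangle,\quad F_0'=\re\langle a,a\rangle,\quad F_2=\langle c,a\rangle,\quad F_2'=\langle c,a^*\rangle,\quad F_4=\langle c,c\rangle.\label{main}
\end{align}
Eqs.~(\ref{master}) and (\ref{main}) with Table~\ref{tab} are our main result. Apart from the TMDFFs, the only nonperturbative input is $|R(0)|^2$, which is fixed by the leptonic width and cancels in all ratios. Taking $\mu=w$ and evolving the TMDFFs with eq.~(\ref{evol}) resums the logarithms of $q_T/w$.

If the beam direction is integrated over and the $J/\psi$ spin is summed, $\mathsf L=\mathsf N=1$. The table then gives
\begin{align}
&\langle a,a^*\rangle=2G^2+2w^2\ka^2+Q^2M^2,\qquad \langle a,a\rangle=2G^2-2w^2\ka^2+Q^2M^2,\no
&\langle c,a\rangle=\langle c,a^*\rangle=\sin^2\vt\,\big[G(U-2\ka^2)-QMV_2\big],\no
&\langle c,c\rangle=\sin^4\vt\,\big[U^2-2U\ka^2+2\ka^4+V_2^2-V_1^2-w^2Q^2\big],\no
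&\langle c,c^*\rangle=4U^2+2\sin^2\vt\,\big[V_1^2+w^2Q^2-2U^2\big]+\langle c,c\rangle .\notag
\end{align}
With eq.~(\ref{UG}) these reduce to
\begin{align}
&F_0=2(w^2-M^2)^2+Q^2(2Q^2-M^2)+2P_T^2\Big[\frac{(Q^2-M^2)^2}{M^2}-2w^2\Big]+F_4,\no
&F_0'=3Q^2M^2,\qquad F_2=F_2'=-P_T^2(2Q^2+M^2),\qquad F_4=P_T^4\Big(2+\frac{Q^2}{M^2}\Big).\label{Fav}
\end{align}
$F_0$ reproduces the parton distribution of Ref.~\cite{Keung}. After crossing, eq.~(\ref{Fav}) also agrees with eq.~(22) of Ref.~\cite{LPS}, up to a common factor and the sign convention of the $\cos2\phi$ weight, except in one term. The coefficient $a_{1,0}$ in the arXiv text of that paper corresponds to $2w^2Q^2$ where we have $2Q^4$. Our form is the one consistent with Ref.~\cite{Keung}.

The modulations are not kinematically suppressed. For $Q=10.58$ GeV, $M=3.10$ GeV, $w=5$ GeV and $\vt=\pi/2$, eq.~(\ref{Fav}) gives $2F_2/F_0=-0.14$, $F_4/F_0=0.21$ and $F_0'/F_0=0.02$. The beam direction adds information that is lost in eq.~(\ref{Fav}). For a slow $J/\psi$, $\ka\to0$, the averaged $F_2$ vanishes. But in this limit $a=-QM\cdot1$ and $c=2wQ\,\vec\ep\,\vec\ep^{\,T}$, so for $\mathsf N=1$ the braces in eq.~(\ref{master}) become
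\begin{align}
3Q^2\Big\{\big[M^2+w^2(1+\cos^2\theta_l)\big]\mathcal C_0[D_1D_2]+M^2\mathcal C_0[H_1H_2]+wM\sin^2\theta_l\cos2(\phi-\phi_l)\,\mathcal C_2[H_1D_2+D_1H_2]\Big\}.
\end{align}
Here $(\theta_l,\phi_l)$ are the beam angles about the hadron axis. At $\theta_l=\pi/2$ the ratio of the last coefficient to the first is $wM/(w^2+M^2)=0.35$ for the same $Q$ and $M$.

The cross section can be inverted without a model for the TMDFFs. For $\mathsf L=\mathsf N=1$ we form the Bessel moments \cite{BGMP}
\begin{align}
\Sigma_n(b,w)=\frac1{\sigma_0}\int d^2q_T\,J_n(bq_T)\cos n\phi\;\frac{d\sigma}{dw^2d\cos\vt\,dz_1dz_2\,d^2q_T},\qquad b\gg 1/w .
\end{align}
The completeness relation of the Bessel functions gives, up to power corrections,
\begin{align}
\Sigma_0=F_0D_1D_2+F_0'H_1H_2,\qquad \Sigma_2=F_2(H_1D_2+D_1H_2),\qquad \Sigma_4=\tfrac12F_4H_1H_2 .
\end{align}
There is no flavor sum. Take $z_1=z_2$ and $h_2=h_1$ or $\bar h_1$, for example $\pi^+\pi^-$. By charge conjugation the two hadrons have the same gluon TMDFFs, and for $P_T\neq0$
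\begin{align}
D^2=\frac{1}{F_0}\Big(\Sigma_0-\frac{2F_0'}{F_4}\Sigma_4\Big),\qquad H=\frac{\Sigma_2}{2F_2D},\qquad H^2=\frac{2\Sigma_4}{F_4}.\label{invert}
\end{align}
The function $D$ is positive at small $b$, and continuity fixes its sign up to its first zero. In that range the first two equations determine $D$ and $H$, including the sign of $H$. The third is a test with no free parameter.

The kernel follows from the $w$ dependence, by the method of cross section ratios \cite{BMV}. To all orders in $\al_s$, $\Sigma_4$ is a $b$-independent hard coefficient times $H_1H_2$. At fixed $\mu$ and $z_i$, eq.~(\ref{evol}) gives $H_1H_2\propto(w^2)^{\mathcal K(b,\mu)}$. The hard coefficient and both TMDFFs therefore cancel in a double ratio:
\begin{align}
\mathcal K(b,\mu)-\mathcal K(b',\mu)=\frac{1}{\ln(w^2/w'^2)}\,\ln\frac{\Sigma_4(b,w)\,\Sigma_4(b',w')}{\Sigma_4(b',w)\,\Sigma_4(b,w')} .\label{kernel}
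\end{align}
At leading power and leading order in $v$, this relation has no perturbative correction. Choosing $b'$ in the perturbative range fixes the constant. Both recoil masses are available in one data set, so no change of beam energy is needed. One may also replace $\Sigma_4$ by $\Sigma_0-2F_0'\Sigma_4/F_4$, which has a larger signal. The errors are then a residual $H_1H_2$ term of relative order $\al_s$ and the quark term of relative order $\al_s^2$.

The argument of Sec.~III is unchanged if the singlet pair is incoming. It therefore covers $\Upsilon(P)\to\gamma h_1h_2X$ with a direct photon. Now $K$ is $P$ minus the photon momentum, $\ka=(M^2-w^2)/2w$, and $\vt$ is measured from the photon direction. The longitudinal photon decouples at $Q^2=0$. After the spin average, the differential width is the right side of eq.~(\ref{master}) with
\begin{align}
&\sigma_0\to\frac{4C_F}{3\pi}\frac{\al_{em}\al_s^2e_Q^2|R(0)|^2}{M^2w\ka\,(M^2+P_T^2)^2},\qquad F_0=2(M^2-w^2)^2+2P_T^2(M^2-2w^2)+2P_T^4,\no
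&F_0'=0,\qquad F_2=F_2'=-M^2P_T^2,\qquad F_4=2P_T^4 .
\end{align}
At this order $\Sigma_0$ measures $D_1D_2$ alone. At the symmetric point $w^2=M^2/3$, $\vt=\pi/2$, one has $2F_2/F_0=-1/2$ and $F_4/F_0=1/6$.

These results have the usual limitations. The coefficients in eqs.~(\ref{main}) and (\ref{invert}) receive $O(\al_s)$ corrections, which we have not computed, and all formulas receive relativistic corrections. At a $B$ factory $w\leq7.5$ GeV for the $J/\psi$, so power corrections may be sizable. Events with open charm are smooth at small $q_T$ in our power counting, but they are numerous \cite{Belle} and should be removed. The same applies to $\psi(2S)$ feed-down and to $J/\psi$ production through a second virtual photon.

We now return to $e^+e^-\to J/\psi\,\pi X$ and show why a scalar soft factor cannot complete the formula of Ref.~\cite{Zhang}. Let $r=M^2/Q^2$. Consider the tree amplitude for $\gamma^*\to Q\bar Q+g$ in the rest frame of the pair, with quark momenta $p_{Q,\bar Q}=(m,\pm\vec t\,)$. The gluon has polarization $e$ and moves along $z$ with energy $\omega=M(1-r)/2r$. In a gauge where $e$ and $n$ are spatial, the two diagrams give, to first order in $\vec t$,
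\begin{align}
\frac{1}{2m\omega}\,\bar u\Big(-4\,\vec t\cdot\vec e\;\slashed n+\{\hat f,\slashed n\}+\frac{t_z}{m}[\hat f,\slashed n]\Big)v .
\end{align}
In this gauge a longitudinal photon has $\vec n=2\sqrt r\,\hat z/(1+r)$. We take the trace with the triplet projector $(\slashed p_{\bar Q}-m)\slashed s(\slashed p_Q+m)$, where $\vec s$ is the spin vector of the pair. There is no term of order $t^0$, and the linear term is proportional to
\begin{align}
T_P=(\vec t\cdot\vec e\,)\big[(1+r)\,\vec s\cdot\vec n_\perp+2\sqrt r\,s_z\,\nu_L\big]-(1-r)\big[(\vec s\cdot\vec e\,)(\vec t\cdot\vec n_\perp)+t_zs_z\,\vec e\cdot\vec n_\perp\big],\label{TP}
\end{align}
where $\nu_L$ is the longitudinal component of the photon polarization.

Sum $|T_P|^2$ over $\vec s$, and let $S_{ij}$ be the density matrix of the orbital vector $\vec t$. Take the $x$-axis along the measured transverse direction, so that reflection in $y$ sets $S_{xy}$, $S_{yz}$ and $\Delta_{xy}$ to zero. The photon tensor is
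\begin{align}
&W_{xx}=\big[4r^2S_{xx}+(1-r)^2S_{zz}\big]\Delta_{xx}+\big[(1+r)^2S_{yy}+(1-r)^2S_{xx}\big]\Delta_{yy},\qquad W_{yy}=W_{xx}|_{x\leftrightarrow y},\no
&W_{LL}=4r\,(S_{xx}\Delta_{xx}+S_{yy}\Delta_{yy}),\qquad W_{xL}=-2\sqrt r\,(1-r)\,S_{zx}\Delta_{xx}.\label{WP}
\end{align}
For $S_{ij}=\de_{ij}$ this gives
\begin{align}
W_{xx}+W_{yy}=(3-2r+7r^2)\,\mathrm{tr}\Delta,\qquad W_{LL}=4r\,\mathrm{tr}\Delta,\qquad W_{xx}-W_{yy}=-(1-r)(1+3r)(\Delta_{xx}-\Delta_{yy}).\notag
\end{align}
These agree with the $^3P_J$ coefficients of Ref.~\cite{Zhang} summed over $J$. An isotropic $S_{ij}$ is thus what that formula assumes.

At the next order $S_{ij}$ is not isotropic. Let the pair become a singlet $^3S_1$ state by emitting a soft gluon with momentum $k_s$ and polarization $\ep_s$. Emission from the hard gluon has no soft pole, because the amplitude for a singlet pair and one gluon vanishes by color. The only $1/k_s$ term comes from the heavy quarks:
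\begin{align}
g_s\Big(\frac{p_Q\cdot\ep_s}{p_Q\cdot k_s}-\frac{p_{\bar Q}\cdot\ep_s}{p_{\bar Q}\cdot k_s}\Big)=-\frac{2g_s\,\vec t\cdot\vec\ep_s}{m\,k_s^0}+O(t^3).
\end{align}
We multiply this by eq.~(\ref{TP}) and project on the $S$-wave with $t^it^j\to t^2\de^{ij}/3$. This replaces $\vec t$ in $T_P$ by a multiple of $t^2\vec\ep_s/(mk_s^0)$. The amplitude of order $t^0$ has no soft pole, so the square of this term is the whole leading power contribution at order $t^4$.

The transverse momentum $q_T$ of the $J/\psi$ relative to the pion balances that of the soft gluon. In terms of its rapidity $y$, $k_s^0=q_T\cosh y$ and $\hat k_s=(1/\cosh y,0,\tanh y)$. Then
\begin{align}
S_{ij}\propto\frac{\al_s|R(0)|^2t^4}{m^2}\int dy\,\frac{\de_{ij}-\hat k_{si}\hat k_{sj}}{q_T^2\cosh^2y}
=\frac{2\al_s|R(0)|^2t^4}{m^2q_T^2}\;\mathrm{diag}\Big(\frac13,\,1,\,\frac23\Big).
\end{align}
At this order the hard gluon fragments collinearly, so $\Delta_{ij}=\frac12\de_{ij}\,d(z)$ with $d(z)$ the unpolarized collinear function. Contracting eq.~(\ref{WP}) with the leptonic tensor, we find
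\begin{align}
d\sigma\big|_{\al_s^2v^4}\propto\frac{\al_s^2v^4|R(0)|^2\,d(z)}{q_T^2}\Big[(3-2r+7r^2)(1+\cos^2\theta)+8r\sin^2\theta-2r(1-r)\sin^2\theta\cos2\phi\Big],\label{E1}
\end{align}
with $\theta$ and $\phi$ as defined in Ref.~\cite{Zhang}.

The azimuthal average of eq.~(\ref{E1}) reflects the known mixing of the $P$-wave octet with $v^4$ singlet operators \cite{BKL}, and dipole tensors of this kind occur in $P$-wave quarkonium processes \cite{MWZ,FMM}. The new point is the last term. It is a leading power $\cos2\phi$ asymmetry from an unpolarized gluon. It has the same order in $\al_s$, $v$ and $q_T$ as the perturbative tail of the intended signal, because the octet matrix elements are themselves of relative order $v^4$. At $Q=10.58$ GeV and $\theta=\pi/2$ it is about $4\%$ of the rest of eq.~(\ref{E1}). A scalar soft factor multiplies $S_{ij}=\de_{ij}$ and cannot produce it. The one-hadron process therefore needs a tensor soft function, which mixes $D$ and $H$ as in eq.~(\ref{WP}). In the two-hadron process the singlet amplitude is nonzero at order $v^0$, and such dipole terms are only relativistic corrections.

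\section{Summary}
We have studied two hadrons produced back-to-back in the recoil frame of a $J/\psi$. At leading power and leading order in $v$ the heavy pair decouples from soft radiation, and the cross section factorizes into the standard gluon TMDFFs. We gave the tree level hard coefficients for any beam direction and $J/\psi$ polarization. The $\phi$-independent, $\cos2\phi$ and $\cos4\phi$ moments determine both TMDFFs and provide one consistency test. A double ratio at two recoil masses gives the gluon Collins-Soper kernel. Radiative $\Upsilon$ decay offers the same measurements. In $J/\psi\,\pi$ production, by contrast, the $\cos2\phi$ asymmetry receives a leading power contribution from unpolarized gluons, so it does not isolate linear polarization.

\begin{thebibliography}{99}
\bibitem{CS} J.~C.~Collins and D.~E.~Soper, Nucl. Phys. B {\bf 193}, 381 (1981).
\bibitem{Collins} J.~Collins, {\it Foundations of Perturbative QCD} (Cambridge University Press, 2011).
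\bibitem{MR} P.~J.~Mulders and J.~Rodrigues, Phys. Rev. D {\bf 63}, 094021 (2001).
\bibitem{Zhang} G.-P.~Zhang, arXiv:1504.06699.
\bibitem{BBL} G.~T.~Bodwin, E.~Braaten and G.~P.~Lepage, Phys. Rev. D {\bf 51}, 1125 (1995).
\bibitem{Belle} P.~Pakhlov {\it et al.} (Belle), Phys. Rev. D {\bf 79}, 071101 (2009).
\bibitem{NLO} Y.-Q.~Ma, Y.-J.~Zhang and K.-T.~Chao, arXiv:0812.5106; B.~Gong and J.-X.~Wang, arXiv:0901.0117.
\bibitem{MWZ} J.~P.~Ma, J.~X.~Wang and S.~Zhao, arXiv:1405.3373.
\bibitem{Ech} M.~G.~Echevarria, JHEP {\bf 10}, 144 (2019).
\bibitem{FMM} S.~Fleming, Y.~Makris and T.~Mehen, arXiv:1910.03586.
\bibitem{ERT} M.~G.~Echevarria, S.~F.~Romera and P.~Taels, arXiv:2407.04793.
\bibitem{KLRX} Z.-B.~Kang, X.~Liu, F.~Ringer and H.~Xing, JHEP {\bf 11}, 068 (2017).
\bibitem{LYZZ} M.-X.~Luo, T.-Z.~Yang, H.~X.~Zhu and Y.~J.~Zhu, JHEP {\bf 01}, 040 (2020).
\bibitem{Song} Y.-K.~Song, S.-Y.~Wei, L.~Yang and J.~Zhou, Phys. Rev. Lett. {\bf 136}, 131901 (2026).
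\bibitem{He} Z.-G.~He, G.~Li, Y.~Liu, Y.-J.~Tian, X.-K.~Wen and B.~Yan, arXiv:2608.10570.
\bibitem{Lattice} A.~Avkhadiev, Y.~Fu, P.~E.~Shanahan, M.~L.~Wagman and Y.~Zhao, arXiv:2607.24587.
\bibitem{BDS} S.~J.~Brodsky, T.~A.~DeGrand and R.~Schwitters, Phys. Lett. B {\bf 79}, 255 (1978).
\bibitem{CLEO} M.~S.~Alam {\it et al.} (CLEO), Phys. Rev. D {\bf 56}, 17 (1997).
\bibitem{Keung} W.-Y.~Keung, Phys. Rev. D {\bf 23}, 2072 (1981).
\bibitem{DKM} V.~M.~Driesen, J.~H.~K\"uhn and E.~Mirkes, Phys. Rev. D {\bf 49}, 3197 (1994).
\bibitem{dD} W.~J.~den Dunnen, J.-P.~Lansberg, C.~Pisano and M.~Schlegel, Phys. Rev. Lett. {\bf 112}, 212001 (2014).
\bibitem{LPS} J.-P.~Lansberg, C.~Pisano and M.~Schlegel, Nucl. Phys. B {\bf 920}, 192 (2017), arXiv:1702.00305.
\bibitem{ESV} M.~G.~Echevarria, I.~Scimemi and A.~Vladimirov, JHEP {\bf 09}, 004 (2016).
\bibitem{BPS} C.~W.~Bauer, D.~Pirjol and I.~W.~Stewart, Phys. Rev. D {\bf 65}, 054022 (2002).
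\bibitem{MWZeta} J.~P.~Ma, J.~X.~Wang and S.~Zhao, arXiv:1211.7144.
\bibitem{BN} T.~Becher and M.~Neubert, Phys. Rev. D {\bf 79}, 125004 (2009).
\bibitem{Petrelli} A.~Petrelli, M.~Cacciari, M.~Greco, F.~Maltoni and M.~L.~Mangano, Nucl. Phys. B {\bf 514}, 245 (1998).
\bibitem{BGMP} D.~Boer, L.~Gamberg, B.~Musch and A.~Prokudin, JHEP {\bf 10}, 021 (2011).
\bibitem{BMV} A.~Bermudez Martinez and A.~Vladimirov, Phys. Rev. D {\bf 106}, L091501 (2022).
\bibitem{BKL} G.~T.~Bodwin, U-R.~Kim and J.~Lee, JHEP {\bf 11}, 020 (2012).
\end{thebibliography}

\end{document}
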